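# Higher-rank Baxter identities with exact phases: a dimension-changing transformation and a cyclic Selberg sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** McPhail-Snyder lifted Baxter's cyclic ${}_1\psi_1$ summation at $q=e^{2\pi i/N}$ to an identity of meromorphic functions, with no phase ambiguity. We extend this to every rank and every root of unity. We prove an exact transformation between an $n$-fold and an $m$-fold cyclic sum for all $n,m\ge0$; his theorem is the case $n=1$, $m=0$, $q=e^{2\pi i/N}$. We then evaluate an $n$-fold cyclic analogue of the Selberg integral, with a complex coupling parameter, again with its exact phase.

## 1. Introduction

Fix an integer $N\ge1$ and write
$$\mathbf e(z)=e^{2\pi iz},\qquad \omega^z=\mathbf e(z/N),\qquad \nu=(N-1)/2 .$$

### 1.1 Known results

Baxter [Ba] evaluated a cyclic analogue of Ramanujan's ${}_1\psi_1$ sum; see also [KMS, FK]. His formula contains $N$th roots whose branches must be tracked. McPhail-Snyder [MS, Theorem 1.1] removed this ambiguity. With a normalization $\varphi$ of Faddeev's quantum dilogarithm, he proved
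$$\sum_{k=0}^{N-1}\frac{\varphi(\alpha+k)}{\varphi(\beta+k)}\,\omega^{k\gamma}
=\frac{\omega^{-\alpha\gamma}\,\varphi(\gamma+\beta-\alpha)}{\varphi(\gamma+N-1)\,\varphi(\beta-\alpha)}
\quad\text{if}\quad \mathbf e(\gamma)=\frac{1-\mathbf e(\alpha)}{1-\mathbf e(\beta)}.\tag{1}$$

Other identities for single cyclic sums include a ${}_3\Phi_2$ transformation and the star–triangle sum [SMS, AP]. Operator identities attached to cluster mutations are in [IY], and phases in the operator setting are studied in [Is].

Multiple cyclic sums occur in the work of Closset, Kim and Willett [CKW2, §5.4]. From Aharony duality they predicted, for all coprime $N$ and $p$, an identity between two such sums. One is based at $n$ roots of a polynomial of degree $n+m$, and the other at the remaining $m$ roots. For $N=1$ this is a known classical dilogarithm identity [CKW1]. For $N>1$ they tested it numerically, and I know of no earlier proof in general rank.

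### 1.2 The dilogarithm at an arbitrary root of unity

Let $p$ be any integer coprime to $N$, and let $q$ be the $N$th root of unity with $q^p=\omega$. Every primitive $N$th root of unity arises in this way. Define $(z;q)_k$ for $k\in\mathbb Z$ by $(z;q)_0=1$ and $(z;q)_{k+1}=(1-zq^k)(z;q)_k$. Put
$$E(z)=\prod_{k=0}^{N-1}(qz;q)_k=\prod_{j=1}^{N-1}(1-q^jz)^{N-j}.$$
Let $\Lambda$ be the exponentiated classical dilogarithm, that is, the meromorphic function on $\mathbb C$ with
$$\Lambda(0)=1,\qquad \frac{\Lambda'(\zeta)}{\Lambda(\zeta)}=\zeta\,\frac{d}{d\zeta}\log(1-\mathbf e(\zeta)).$$
It has order $k$ at each integer $k$, and no other zeros or poles. Hence $E(\omega^\zeta)\Lambda(\zeta)^{-p}$ has order $-N\lfloor pk/N\rfloor$ at $k$. So there is a unique meromorphic function $\varphi$ on $\mathbb C$ with
$$\varphi(\zeta)^N=\frac{E(\omega^\zeta)}{E(1)}\,\Lambda(\zeta)^{-p},\qquad \varphi(0)=1.\tag{2}$$
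We also use
$$\psi(\zeta)=\frac{N\varphi(\zeta)}{(q\omega^\zeta;q)_{N-1}}=N\,\frac{1-\omega^\zeta}{1-\mathbf e(\zeta)}\,\varphi(\zeta),\qquad\psi(0)=1 .$$
Both functions are finite and nonzero off $\mathbb Z$.

For $p=1$, $\varphi$ is the function in (1), by [GK, Theorem 1.9] (see [MS, §2.2]), and $\psi(\zeta)=N\varphi(\zeta+N-1)$. For general $p$, functions of this kind appear as chiral fibering operators in [CKW2].

### 1.3 New results

For $\xi\in\mathbb C^n$ put
$$|\xi|=\sum_i\xi_i,\qquad Q(\xi)=\frac12\sum_{i<j}(\xi_i-\xi_j)^2,\qquad V(\xi)=\prod_{i<j}N\,\frac{\omega^{\xi_j}-\omega^{\xi_i}}{\mathbf e(\xi_j)-\mathbf e(\xi_i)} .$$
Write $[N]=\{0,\dots,N-1\}$. For a function $W$ of one variable and $\theta\in\mathbb C^n$, define
$$S_W(\theta)=\sum_{\xi\in\theta+[N]^n}V(\xi)\prod_{i=1}^nW(\xi_i).$$
For $n=0$ this equals $1$.

Given $\alpha,\beta\in\mathbb C^r$ and $\gamma\in\mathbb C$, put $\delta=\gamma+|\beta|-|\alpha|$. Let $a_j,b_j,c,d$ be the values of $\mathbf e$ at $\alpha_j,\beta_j,\gamma,\delta$. Define
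$$F(X)=\prod_{j=1}^r(1-a_jX)-c\prod_{j=1}^r(1-b_jX),$$
$$W(\xi)=\omega^{p\gamma\xi}\prod_{j=1}^r\frac{\varphi(\xi+\alpha_j)}{\varphi(\xi+\beta_j)},\qquad
W^*(\xi)=\omega^{-(p\gamma+2\nu)\xi}\prod_{j=1}^r\frac{\varphi(\xi+\beta_j)}{\psi(\xi+\alpha_j)} .$$
Call the parameters *admissible* if none of $\gamma$, $\delta$, $\beta_i-\alpha_j$ is an integer and $F$ has no multiple root. Then $F$ has $r$ distinct nonzero roots.

**Theorem A (transformation).** *Let $r=n+m$ with $n,m\ge0$, and let the parameters be admissible. Write the roots of $F$ as $\mathbf e(\theta_1),\dots,\mathbf e(\theta_r)$, in any order and with any logarithms. Then $W$ and $W^*$ are $N$-periodic on each $\theta_i+\mathbb Z$, and*
$$S_W(\theta_1,\dots,\theta_n)=\omega^{(\nu(n-m-1)-p\gamma)|\alpha|-pQ(\alpha)}\,
\frac{(1-d)^n}{(\omega^\delta;q)_n}\,\frac{\psi(\delta)}{\psi(\gamma)}\,
\frac{S_{W^*}(\theta_{n+1},\dots,\theta_r)}{\prod_{i,j=1}^r\varphi(\beta_i-\alpha_j)} .\tag{3}$$

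For $p=n=1$, $m=0$ and $\theta_1=0$, this is exactly (1). The cases $m=0$ and $n=0$ are closed evaluations in every rank. Formula (3) is a duality identity of the kind predicted in [CKW2], in our own normalization. I do not translate it into their conventions for contact terms and spin structures.

For the second theorem, take $\lambda,\mu,\tau\in\mathbb C$ and put $\ell=\mathbf e(\lambda)$, $u=\mathbf e(\mu)$, $t=\mathbf e(\tau)$. The sum is based at the zeros of the little $t$-Jacobi polynomial
$$f_n(X;\ell,u)=\sum_{k=0}^nX^k\prod_{h=1}^k\frac{(1-t^{n-h+1})(\ell-ut^{h-1})}{(1-t^h)(1-\ell t^{n-h})}.$$
Define an interaction and a weight by
$$K_n(\xi)=V(\xi)\,\omega^{\nu(n-1)|\xi|+pQ(\xi)}\prod_{i\ne j}\varphi(\tau+\xi_i-\xi_j),\qquad
v_{\lambda,\mu}(\zeta)=\omega^{(p\lambda-2\nu)\zeta}\,\frac{\varphi(\zeta+\mu)}{\psi(\zeta)} .$$

**Theorem B (cyclic Selberg sum).** *Suppose that*
$$(j+1)\tau,\quad\lambda+j\tau,\quad\mu+j\tau,\quad\mu-\lambda+j\tau\ \notin\mathbb Z\qquad(0\le j<n),\tag{4}$$
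*and that $f_n$ has distinct roots $\mathbf e(\theta_1),\dots,\mathbf e(\theta_n)$. Then the summand below is $N$-periodic in each variable on $\theta+\mathbb Z^n$, and*
$$\sum_{\xi\in\theta+[N]^n}K_n(\xi)\prod_{i=1}^nv_{\lambda,\mu}(\xi_i)
=\omega^{n(\nu\lambda-p\lambda^2/2)}\prod_{j=0}^{n-1}
\frac{\varphi((j+1)\tau)\,\varphi(\mu+j\tau)}{\varphi(\tau)\,\varphi(\lambda+j\tau)\,\psi(\mu-\lambda+j\tau)} .\tag{5}$$

The hypotheses hold for generic $\lambda,\mu,\tau$. For $n=p=1$, the sum is the one in (1) after a change of variables. For $n\ge2$ I know of no earlier version of (5), even up to a root of unity.

### 1.4 Sources of the method

Away from roots of unity, dimension-changing transformations are due to Kajihara [Ka] and Rains [Ra]. The case $m=0$ of (3) is a cyclic counterpart of the Tarasov–Varchenko determinant [TV]. Root-of-unity limits of the associated one-variable qKZ solutions are studied in [Va].

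We prove the case $m=0$ by a block version of Baxter's circulant argument. As in [MS], we determine an $N$th power and then fix the phase by connectedness and a degeneration. The general case follows from a bilinear relation and complementary minors, in the spirit of [RS]. Theorem B uses Anderson's method for the Selberg integral [An]. In the cyclic setting the base points of the two auxiliary sums must also be compatible, which is the role of Lemma 5.

The proofs do not use (1) or any of these results.

## 2. Two lemmas

We write $\doteq$ for equality up to a nonzero locally constant factor. The definition of $E$ gives $E(qz)=E(z)(1-z^N)/(1-qz)^N$. Therefore
$$E(q^kz)=E(z)\,\frac{(1-z^N)^k}{(qz;q)_k^N}\qquad(k\in\mathbb Z).\tag{6}$$

**Lemma 1.**

(a) *As $\operatorname{Im}\zeta\to+\infty$ with $\operatorname{Re}\zeta$ bounded, $\varphi(\zeta)$ tends to a fixed nonzero constant.*

(b) *$\varphi(\zeta+k)=\varphi(\zeta)/(q\omega^\zeta;q)_{pk}$ for $k\in\mathbb Z$.*

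(c) *$\varphi(-\zeta)\,\psi(\zeta)=\omega^{-p\zeta^2/2-\nu\zeta}$.*

*Proof.* By (2), $\varphi'/\varphi$ decays exponentially as $\operatorname{Im}\zeta\to+\infty$, uniformly on vertical strips. This gives (a).

Logarithmic differentiation gives $\Lambda(\zeta+k)\doteq(1-\mathbf e(\zeta))^k\Lambda(\zeta)$. Since $\omega^k=q^{pk}$, equations (2) and (6) show that (b) holds up to a constant. By (a), the constant is $1$.

Logarithmic differentiation also gives $\Lambda(\zeta)\Lambda(-\zeta)\doteq\mathbf e(\zeta^2/2)$. The product formula for $E$ gives $E(z)E(1/z)\doteq z^{-N\nu}(qz;q)_{N-1}^N$. Thus (c) holds up to a constant, and both sides equal $1$ at $\zeta=0$. ∎

**Lemma 2.** *Let $f_1,\dots,f_L,g_1,\dots,g_L$ be polynomials of degree $r$. Consider the $r(L+1)$ polynomials*
$$x^l\,g_1\cdots g_k\,f_{k+1}\cdots f_L\qquad(0\le l<r,\ 0\le k\le L).$$
*The determinant of their coefficients in the basis $1,x,\dots,x^{r(L+1)-1}$ is $\pm\prod_{1\le h\le k\le L}\operatorname{Res}(g_h,f_k)$.*

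*Proof.* For $L=0$ the determinant is $1$. For $L\ge1$, the polynomials with $k<L$ are $f_L$ times the list for $L-1$. So, up to sign, the determinant is the one for $L-1$ times the coefficient determinant of
$$x^jf_L\quad(0\le j<rL),\qquad x^lg_1\cdots g_L\quad(0\le l<r).$$
This last determinant is Sylvester's, and equals $\pm\prod_h\operatorname{Res}(g_h,f_L)$. ∎

## 3. Theorem A for $m=0$

For $r=0$ both sides of (3) equal $1$, so let $r\ge1$. Put
$$A_j=\omega^{\alpha_j},\quad B_j=\omega^{\beta_j},\quad C=\omega^\gamma,\quad D=\omega^\delta,\quad \mathbf A=\omega^{|\alpha|},\quad x_i=\omega^{\theta_i},\quad X_i=x_i^N,$$
$$\mathcal A(x)=\prod_j(1-A_jx),\qquad\mathcal B(x)=\prod_j(1-B_jx),\qquad \Delta(X)=\prod_{i<j}(X_j-X_i).$$
We have $F(X)=(-1)^r\mathbf A^N(1-d)\prod_i(X-X_i)$. Evaluating at $0$, $1/b_j$ and $1/a_j$ gives
$$\begin{gathered}
\prod_iX_i=\frac{1-c}{\mathbf A^N(1-d)},\qquad
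\prod_i(1-b_jX_i)=\frac{\prod_i(1-b_j/a_i)}{1-d},\\
\prod_i(1-a_jX_i)=\frac{(-1)^{r+1}c\,a_j^r}{\mathbf A^N(1-d)}\prod_i(1-b_i/a_j).
\end{gathered}\tag{7}$$
These products are nonzero, so $W$ and $W^*$ are finite and nonzero on $\theta_i+\mathbb Z$.

For $\xi\in\theta_i+\mathbb Z$ and $y=\omega^\xi$, consider
$$C^k\prod_j\frac{(qB_jy;q)_k}{(qA_jy;q)_k}.$$
It is $N$-periodic in $k$ because $F(X_i)=0$. By Lemma 1(b), its value at $k=ph$ is $W(\xi+h)/W(\xi)$. Hence $W$ is $N$-periodic on $\theta_i+\mathbb Z$. So $w(\omega^\xi)=W(\xi)$ defines a function on
$$O=\bigcup_iO_i,\qquad O_i=\{y:y^N=X_i\}.$$
Choosing $h$ with $ph\equiv k\pmod N$ gives, for $y\in O$,
$$w(qy)\mathcal A(qy)=C\,w(y)\mathcal B(qy),\qquad
w(q^ky)=w(y)\,C^k\,\frac{\Pi_k(y)}{\Pi_0(y)}\quad(0\le k<N),\tag{8}$$
where
$$\Pi_k(x)=\prod_{h=1}^k\mathcal B(q^hx)\prod_{h=k+1}^{N-1}\mathcal A(q^hx).$$
Define
$$P_i(f)=\sum_{y\in O_i}w(y)f(y),\qquad M_s=\det\big(P_i(x^{s+l})\big)_{1\le i\le r,\ 0\le l<r}.$$
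By the Vandermonde formula, $S_W(\theta_1,\dots,\theta_r)=N^{\binom r2}M_0/\Delta(X)$.

### Step 1: contiguity

Multiply the first equation of (8) by $(qy)^s$ and sum over $O_i$. This gives
$$P_i\big(x^s(\mathcal A(x)-q^sC\,\mathcal B(qx))\big)=0.\tag{9}$$
The polynomial $\mathcal A(x)-q^sC\mathcal B(qx)$ has constant term $1-q^sC$ and leading coefficient $(-1)^r\mathbf A(1-q^{s+r}D)$. Use (9) to eliminate the last column of $M_{s+1}$:
$$M_{s+1}=\frac{1-q^sC}{\mathbf A(1-q^{s+r}D)}\,M_s .$$
Consequently
$$\prod_{s=0}^{N-1}M_s=M_0^N\,\mathbf A^{-N\nu}\,\frac{E(C/q)}{E(q^{r-1}D)} .\tag{10}$$

### Step 2: a block circulant

Let $\mathcal M$ be the $rN\times rN$ matrix with entries $w(q^ky)(q^ky)^l$. Its rows are indexed by $y=q^hx_i\in O$, and its columns by $(k,l)$ with $0\le k<N$ and $0\le l<r$.

The block $(h,k)$ depends only on $h+k$ modulo $N$. The discrete Fourier transform therefore gives
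$$\det\mathcal M=\pm\prod_{s=0}^{N-1}\det_{i,l}\Big(\sum_kq^{sk}w(q^kx_i)(q^kx_i)^l\Big)=\pm\prod_ix_i^{-N\nu}\prod_{s=0}^{N-1}M_s .$$
On the other hand, (8) gives
$$\det\mathcal M\doteq C^{rN\nu}\,\Delta(O)\,\mathcal R\,\prod_{y\in O}\frac{w(y)}{\Pi_0(y)} .$$
Here $\Delta(O)$ is the Vandermonde determinant of $O$, and $\mathcal R$ is the coefficient determinant of the polynomials $x^l\Pi_k(x)$. We evaluate each factor.

* Grouping the points by orbit gives $\Delta(O)\doteq\Delta(X)^N\prod_ix_i^{N\nu}$.

* We have $\prod_{1\le h\le k<N}(1-q^{h-k}z)=\prod_{j=1}^N(1-q^jz)^{j-1}=(1-z^N)^{N-1}/E(z)$. So Lemma 2 gives
$$\mathcal R\doteq\prod_{i,j}\prod_{1\le h\le k<N}(A_j-q^{h-k}B_i)=\mathbf A^{rN\nu}\prod_{i,j}\frac{(1-b_i/a_j)^{N-1}}{E(B_i/A_j)} .$$

* By (7),
$$\prod_{y\in O}\Pi_0(y)=\prod_{i,j}(1-a_jX_i)^{N-1}\doteq\Big(\frac{c^r}{(1-d)^r}\prod_{i,j}(1-b_i/a_j)\Big)^{N-1}.$$

* By (8), $\prod_{y\in O_i}w(y)=W(\theta_i)^NC^{N\nu}\prod_jE(B_jx_i)/E(A_jx_i)$. So by (2),
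$$\prod_{y\in O}w(y)=C^{rN\nu}\,\Omega^p,\qquad
\Omega=\mathbf e(\gamma|\theta|)\prod_{i,j}\frac{\Lambda(\theta_i+\beta_j)}{\Lambda(\theta_i+\alpha_j)} .$$

Compare the two expressions for $\det\mathcal M$, and use (7) for $\prod_iX_i$. This yields
$$\prod_{s=0}^{N-1}M_s\doteq\Delta(X)^N\,\mathbf A^{(r-2)N\nu}\,\frac{(1-c)^{N-1}(1-d)^{(r-1)(N-1)}\,\Omega^p}{\prod_{i,j}E(B_i/A_j)} .$$
Together with (10) and (6), it gives
$$\Big(\frac{M_0}{\Delta(X)}\Big)^N\doteq
\Big(\omega^{\nu(r-1)|\alpha|}\,\frac{1-c}{1-C}\,\frac{(1-d)^{r-1}}{(qD;q)_{r-1}}\Big)^N
\frac{E(D)\,\Omega^p}{E(C)\prod_{i,j}E(B_i/A_j)} .\tag{11}$$

### Step 3: the classical factor

Locally the $\theta_i$ are holomorphic functions of $(\alpha,\beta,\gamma)$. Let $\partial$ denote the derivative in any one of these parameters. In $\partial\log\Omega$, the coefficient of $\theta_i$ is
$$\partial\log\Big(c\prod_j\frac{1-b_jX_i}{1-a_jX_i}\Big)=0 .$$
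The remaining terms are
$$\gamma\,\partial\log\prod_iX_i+\sum_j\beta_j\,\partial\log\prod_i(1-b_jX_i)-\sum_j\alpha_j\,\partial\log\prod_i(1-a_jX_i).$$
Insert (7) and use $2Q(\alpha)=r\sum_j\alpha_j^2-|\alpha|^2$. We get
$$\partial\log\Omega=\gamma\,\partial\log(1-c)-\delta\,\partial\log(1-d)+\sum_{i,j}(\beta_i-\alpha_j)\,\partial\log(1-b_i/a_j)-2\pi i\,\partial\big(\gamma|\alpha|+Q(\alpha)\big).$$
Therefore
$$\Omega\doteq\mathbf e\big(-\gamma|\alpha|-Q(\alpha)\big)\,\frac{\Lambda(\gamma)}{\Lambda(\delta)}\prod_{i,j}\Lambda(\beta_i-\alpha_j).$$
Substitute this in (11) and use (2). For $m=0$, the ratio $\rho_r$ of the left side of (3) to the right side then satisfies $\rho_r^N\doteq1$. So $\rho_r$ is locally constant.

The sum $S_W(\theta_1,\dots,\theta_r)$ depends neither on the order of the roots nor on their logarithms. Thus $\rho_r$ is a function on the admissible set. That set is the complement of an analytic subset of $\mathbb C^{2r+1}$. It is nonempty, since $F$ has simple roots when the $a_j$ are distinct and $c$ is small. It is therefore connected, and $\rho_r$ is a constant.

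### Step 4: the phase

We show that $\rho_r=\rho_{r-1}$. Since $\rho_0=1$, this finishes the case $m=0$.

Fix admissible parameters $(\tilde\alpha,\tilde\beta,\gamma)$ of rank $r-1$, and mark the associated objects with a tilde. Choose $\alpha_r$ so that $\tilde F(1/a_r)\ne0$ and $a_r\ne a_j,b_j$ for $j<r$. Put $\beta_r=\alpha_r+\varepsilon$. These parameters are admissible for small $\varepsilon\ne0$.

At $\varepsilon=0$ we have $\delta=\tilde\delta$, and $F=(1-a_rX)\tilde F$ has simple roots. So we may take $\theta_i\to\tilde\theta_i$ for $i<r$, and $\theta_r\to-\alpha_r$. For $i<r$ we then have $P_i\to\tilde P_i$.

For $i=r$, use (8) at $y=x_r$, noting that $\varphi(0)=1$ and $(q;q)_{N-1}\ne0$. In the limit,
$$P_r(f)=\sum_{k=0}^{N-1}w_k\,f(q^kx_r),\qquad
w_k=\tilde W(-\alpha_r)\,C^k\prod_{h=1}^k\frac{\tilde{\mathcal B}(q^hx_r)}{\tilde{\mathcal A}(q^hx_r)}\quad(0\le k\le N).$$

Take $g(x)=\tilde{\mathcal A}(x)-C\tilde{\mathcal B}(qx)$. It has degree $r-1$ and leading coefficient $(-1)^{r-1}\tilde{\mathbf A}(1-q^{r-1}D)$. By (9), $\tilde P_i(g)=0$ for $i<r$. The sum $P_r(g)$ telescopes:
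$$P_r(g)=(w_0-w_N)\tilde{\mathcal A}(x_r)=\frac{\tilde W(-\alpha_r)\,\tilde{\mathcal A}(x_r)\,\tilde F(X_r)}{\prod_{j<r}(1-a_jX_r)} .$$
Here $\tilde F(X_r)=(-1)^{r-1}\tilde{\mathbf A}^N(1-d)\prod_{i<r}(X_r-X_i)$.

In the last column of $M_0$, replace $x^{r-1}$ by the monic multiple of $g$, and expand along that column. We obtain
$$\lim_{\varepsilon\to0}\frac{S_W(\theta)}{S_{\tilde W}(\tilde\theta)}
=\omega^{2\nu|\tilde\alpha|-p\gamma\alpha_r}\,\frac{1-d}{1-q^{r-1}D}\prod_{j<r}\frac{\psi(\alpha_j-\alpha_r)}{\varphi(\beta_j-\alpha_r)} .$$
The corresponding ratio of the right sides of (3) tends to
$$\omega^{\nu|\tilde\alpha|+\nu(r-1)\alpha_r-p\gamma\alpha_r}\,\frac{1-d}{1-q^{r-1}D}
\prod_{j<r}\frac{\omega^{-p(\alpha_j-\alpha_r)^2/2}}{\varphi(\beta_j-\alpha_r)\,\varphi(\alpha_r-\alpha_j)} .$$
The two limits agree by Lemma 1(c). Hence $\rho_r=\rho_{r-1}$. ∎

## 4. Theorem A for all $n$ and $m$

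By the definition of $\psi$, we have $W^*(\xi)=w^*(\omega^\xi)$ on each $\theta_i+\mathbb Z$, where
$$w^*(y)=\frac{y^{1-N}\,\Pi_0(y)}{N^r\,w(y)} .$$
In particular $W^*$ is $N$-periodic there. Put
$$P_i^*(f)=\sum_{y\in O_i}w^*(y)f(y),\qquad H_i=\prod_{j\ne i}(X_i-X_j).$$

**Lemma 3 (bilinear relation).** *For $k,l\ge0$,*
$$N^{r-1}\sum_{i=1}^r\frac{P_i(x^l)\,P_i^*(x^k)}{H_i}=
\begin{cases}0,&k+l<r-1,\\[2pt] \mathbf A^{N-1}\dfrac{1-d}{1-q^lD},&k+l=r-1.\end{cases}$$

*Proof.* Let $G_l=\sum_{h=0}^{N-1}(q^lC)^h\,\Pi_h$. Since $\prod_{h=1}^{N-1}(-q^h)=1$, this polynomial has degree $r(N-1)$ and leading coefficient
$$\mathbf A^{N-1}\sum_{h=0}^{N-1}(q^lD)^h=\mathbf A^{N-1}\frac{1-d}{1-q^lD}.$$
For every $y\in O_i$, equation (8) gives $P_i(x^l)=w(y)y^lG_l(y)/\Pi_0(y)$. Equivalently,
$$y^lG_l(y)=N^ry^{N-1}w^*(y)\,P_i(x^l).$$
The monic polynomial $R(x)=\prod_i(x^N-X_i)$ has zero set $O$, and $R'(y)=Ny^{N-1}H_i$ on $O_i$. So the left side of the lemma is
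$$\sum_{y\in O}\frac{y^{k+l}G_l(y)}{R'(y)} .$$
For $k+l\le r-1$, Lagrange interpolation identifies this with the coefficient of $x^{rN-1}$ in $x^{k+l}G_l(x)$. ∎

Let $U$ be the $r\times r$ matrix with entries $U_{l,i}=P_i(x^l)$, so that $\det U=M_0$. Let $U'$ be the $r\times r$ matrix whose first $n$ columns are the first $n$ standard basis vectors, and whose other columns are
$$\big(N^{r-1}P_i^*(x^k)/H_i\big)_{i=1}^r,\qquad k=0,\dots,m-1 .$$
By Lemma 3, the upper right $n\times m$ block of $UU'$ is zero, and the lower right block vanishes above its antidiagonal. Taking determinants gives
$$M_0\,\frac{N^{m(r-1)}\det\big(P_i^*(x^k)\big)_{i>n,\,k<m}}{\prod_{i>n}H_i}
=(-1)^{\binom m2}\,\frac{\mathbf A^{m(N-1)}(1-d)^m}{(q^nD;q)_m}\,\det\big(P_i(x^l)\big)_{i\le n,\,l<n}.$$
Now use
$$\prod_{i>n}H_i=(-1)^{\binom m2}\,\frac{\Delta(X)\,\Delta(X_{n+1},\dots,X_r)}{\Delta(X_1,\dots,X_n)},\qquad
m(r-1)=\tbinom r2+\tbinom m2-\tbinom n2 .$$
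The identity becomes
$$S_W(\theta_1,\dots,\theta_r)\,S_{W^*}(\theta_{n+1},\dots,\theta_r)
=\omega^{2\nu m|\alpha|}\,\frac{(1-d)^m}{(q^nD;q)_m}\,S_W(\theta_1,\dots,\theta_n).$$
Inserting the value of $S_W(\theta_1,\dots,\theta_r)$ from Section 3 gives (3). This proves Theorem A. ∎

## 5. The cyclic Selberg sum

We need two consequences of Theorem A. The first is its case $n=0$:
$$S_{W^*}(\theta_1,\dots,\theta_r)=\omega^{(\nu(r+1)+p\gamma)|\alpha|+pQ(\alpha)}\,\frac{\psi(\gamma)}{\psi(\delta)}\prod_{i,j}\varphi(\beta_i-\alpha_j).\tag{12}$$

**Corollary 4 (cyclic Dixon–Anderson sum).** *Let $r\ge1$ and $\gamma=0$. Suppose that $\delta$ and all $\beta_i-\alpha_j$ are non-integers, and that $F$ has simple roots $0,\mathbf e(\theta_2),\dots,\mathbf e(\theta_r)$. Then*
$$S_{W^*}(\theta_2,\dots,\theta_r)=\frac{\omega^{\nu(r-1)|\alpha|+pQ(\alpha)}}{\varphi(\delta)}\prod_{i,j}\varphi(\beta_i-\alpha_j).\tag{13}$$

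*Proof.* For small $\gamma>0$ the parameters are admissible. Apply (3) with $n=1$, taking for $X_1$ the root that tends to $0$ with $\gamma$. By (7), $X_1/\gamma$ has a finite nonzero limit. So we can choose $\theta_1$ with bounded real part, and then $\operatorname{Im}\theta_1\to+\infty$ and $\gamma\theta_1\to0$. Lemma 1(a) gives $S_W(\theta_1)\to N$. Finally, $\psi(0)=1$ and $(1-d)\psi(\delta)/(1-D)=N\varphi(\delta)$. ∎

**Lemma 5.** *Let $n\ge1$ and assume (4). Put $f(X)=f_n(X;\ell,u)$ and $g(X)=f_{n-1}(X;\ell t,ut)$. Then*
$$f(tX)-t^nf(X)=(1-t^n)\,g(X),\tag{14}$$
$$\ell(1-X)\,g(X/t)-(1-uX)\,g(X)=(\ell-1)\,f(X).\tag{15}$$
*Moreover, $f$ has degree $n$ and does not vanish at $0$, $1$ or $1/u$. The polynomials $f(X)$ and $f(tX)$ have no common root. For generic parameters, $f$ has simple roots.*

*Proof.* Let $\kappa_k$ and $\kappa_k'$ be the coefficients of $f$ and $g$. By (4) the $\kappa_k$, $0\le k\le n$, are finite and nonzero. The definition gives $\kappa_k'=\kappa_k(t^k-t^n)/(1-t^n)$, which is (14).

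The constant terms in (15) agree. For $1\le k\le n$, the coefficient of $X^k$ in (15) reads
$$(\ell t^{-k}-1)\kappa_k'+(u-\ell t^{1-k})\kappa_{k-1}'=(\ell-1)\kappa_k .$$
After substituting for $\kappa'$, this becomes the defining recurrence
$$(1-t^k)(1-\ell t^{n-k})\,\kappa_k=(1-t^{n-k+1})(\ell-ut^{k-1})\,\kappa_{k-1}.$$

The statements about $1$, $1/u$ and common roots follow by induction from $f_0=1$, since (4) passes to $(n-1,\lambda+\tau,\mu+\tau)$. By (15), $f(1)$ and $f(1/u)$ are nonzero multiples of $g(1)$ and $g(1/(ut))$. If $f(X)=f(tX)=0$, then (14) gives $g(X)=0$. Since $X\neq1$, (15) then gives $g(X/t)=0$, contrary to the induction hypothesis.

Finally, the discriminant of $f_n$ is a rational function of $\ell,u,t$. It is not identically zero, because $f_n(X;0,u)=\prod_{k=0}^{n-1}(1-ut^kX)$ by the $t$-binomial theorem. ∎

*Proof of Theorem B.* Denote the left side of (5) by $\Sigma_n(\lambda,\mu)$. We use induction on $n$, the case $n=0$ being trivial.

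By Lemma 5, every argument of $\varphi$ or $\psi$ in the summand is a non-integer. Both sides of (5) are therefore locally continuous in the parameters. So we may assume that $g$ also has simple roots $Z_1,\dots,Z_{n-1}$.

Write $X_i=\mathbf e(\theta_i)$, and choose $\sigma_j$ with $\mathbf e(\sigma_j)=1/(tZ_j)$. For $\xi\in\theta+\mathbb Z^n$ and $\eta\in\sigma+\mathbb Z^{n-1}$, put
$$J(\xi,\eta)=V(\xi)V(\eta)\,\omega^{-2\nu|\eta|}\prod_iv_{\lambda,\mu}(\xi_i)\prod_{i,j}\frac{\varphi(\xi_i+\eta_j+\tau)}{\psi(\xi_i+\eta_j)} .$$
We sum $J$ over $\xi\in\theta+[N]^n$ and $\eta\in\sigma+[N]^{n-1}$ in both orders.

*The sum over $\eta$.* Take $r=n$, $\alpha_i=\xi_i$, $\beta_i=\xi_i+\tau$ and $\gamma=0$. By (14), the polynomial
$$F(Y)=\prod_i(1-X_iY)-\prod_i(1-tX_iY)$$
is a nonzero multiple of $Y^ng(1/(tY))$. Its roots are $0$ and the $\mathbf e(\sigma_j)$, all simple. The other hypotheses of Corollary 4 hold by (4) and Lemma 5. So (13) gives
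$$\sum_\eta J(\xi,\eta)=\frac{\varphi(\tau)^n}{\varphi(n\tau)}\,K_n(\xi)\prod_iv_{\lambda,\mu}(\xi_i).\tag{16}$$

*The sum over $\xi$.* Take $r=n$, $\gamma=-\lambda$ and
$$\alpha=(0,\eta_1,\dots,\eta_{n-1}),\qquad\beta=(\mu,\eta_1+\tau,\dots,\eta_{n-1}+\tau).$$
Then $\delta=\mu-\lambda+(n-1)\tau$, and $F=(1-\ell^{-1})f$ by (15). These parameters are admissible by (4) and by Lemma 5 applied to $g$.

In particular $J$ is $N$-periodic in each $\xi_i$. By (16), so is the summand of (5). Formula (12) gives
$$\sum_\xi J(\xi,\eta)=\frac{\psi(-\lambda)\varphi(\mu)\varphi(\tau)^{n-1}}{\psi(\mu-\lambda+(n-1)\tau)}\,K_{n-1}(\eta)
\prod_j\omega^{(\nu-p\lambda)\eta_j+p\eta_j^2/2}\,\varphi(\mu-\eta_j)\,\varphi(\eta_j+\tau).\tag{17}$$

*The recursion.* Substitute $\zeta_j=-\eta_j-\tau$. Then $\zeta$ runs over a box $\theta'+[N]^{n-1}$ with $\mathbf e(\theta_j')=Z_j$. We have
$$V(\eta)\,\omega^{\nu(n-2)|\eta|}=\prod_{i<j}\frac{N\sin(\pi(\eta_i-\eta_j)/N)}{\sin\pi(\eta_i-\eta_j)} .$$
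So $K_{n-1}$ is invariant under simultaneous translation and under negation, and $K_{n-1}(\eta)=K_{n-1}(\zeta)$.

Put $\chi(\lambda)=\nu\lambda-p\lambda^2/2$. Lemma 1(c) gives $\psi(-\lambda)=\omega^{\chi(\lambda)}/\varphi(\lambda)$. Applied to $\varphi(\eta_j+\tau)=\varphi(-\zeta_j)$, it also shows that the $j$th factor of the product in (17) equals
$$\omega^{\chi(\lambda)-\chi(\lambda+\tau)}\,v_{\lambda+\tau,\mu+\tau}(\zeta_j).$$
Now sum (16) over $\xi$ and (17) over $\eta$, and equate the results:
$$\frac{\Sigma_n(\lambda,\mu)}{\omega^{n\chi(\lambda)}}
=\frac{\varphi(n\tau)\,\varphi(\mu)}{\varphi(\tau)\,\varphi(\lambda)\,\psi(\mu-\lambda+(n-1)\tau)}\cdot
\frac{\Sigma_{n-1}(\lambda+\tau,\mu+\tau)}{\omega^{(n-1)\chi(\lambda+\tau)}} .$$
The induction hypothesis now gives (5). ∎
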